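\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hac}{\mathcal H_{ac}}
\newcommand{\qed}{\hfill $\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\Large \bf Diffraction of domino and lozenge tilings:}

\bigskip
{\Large \bf a short proof by entropy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\begin{abstract}
Baake and H\"offe showed that random domino and lozenge tilings almost surely
diffract into explicit Bragg peaks and an absolutely continuous background. We
derive this directly from the variational definition of the ensembles, with
one argument for both models and without calculating a correlation function.
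The concavity of $\log\det$ implies that the surroundings of a large block, on
the side of its lexicographic past, say almost nothing about a typical tile in
it. This excludes singular diffraction beyond that of the mean density.
\end{abstract}

\subsection*{Introduction}

The diffraction measure of a random arrangement of scatterers has a pure
point, a singular continuous and an absolutely continuous part \cite{Hof}. The
Bragg peaks are often easy to guess from the mean density. The real task is to
show that the fluctuations around the mean contribute nothing singular. For
the random tilings of the plane by dominoes and by lozenges, this was done by
Baake and H\"offe \cite[Thms.\ 4 and 5]{BH}, and a further model was treated in
\cite{Hoeffe}.

Their proof rests on the exact solution of the dimer model
\cite{Kast,FS,Kenyon}. Pair correlations are expressed through the inverse of
the Kasteleyn matrix, the decay of this inverse is estimated separately for
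each model, and ergodicity is taken from the Gibbs phase rule. Today, one
would quote the determinantal description of the infinite system
\cite{Kenyon,CKP,KOS}. The Fourier analysis is then brief, as it is for other
determinantal processes \cite{BKM}, but the work has moved into the quotation.
It consists of a signed combination of four determinants on a torus, the limit
of Riemann sums with singular integrand, and a uniqueness theorem
\cite{BP,Sheffield} that identifies this limit as the equilibrium state.

The aim of this note is to show that all these steps can be dropped. We bound
the partition function of a block whose activities are slightly changed, in an
arbitrary way from place to place. If the tiles of the block could be
predicted from its past, the change could be adapted to the prediction, and
the bound would be violated. The only analytic input is the integrability of
$1/P$ for a trigonometric polynomial $P$ with three or four terms. We quote
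nothing about dimers, and use only the general facts recalled in the next
section.

Several ingredients have a history. Lemma~\ref{sign} is Kasteleyn's sign rule
\cite{Kast}. The description of dimers as permutations, and the comparison of
their pressure with a determinant as in Lemma~\ref{lower}, appear in
\cite{SS,Elimelech,LS}. Obtaining absolutely continuous spectrum by
conditioning on a past is the classical idea behind the Lebesgue spectrum of
systems with completely positive entropy \cite{Rokhlin,Kaminski,DG}. It is
also known that concentration estimates force strong ergodic properties
\cite{MS,CMRU}, and the link between differentiability of the pressure and
Bernoullicity is the subject of the recent preprint \cite{Austin}. Our
contribution is the estimate of Lemma~\ref{upper} and its use in
Proposition~\ref{main}.

We begin with the facts from diffraction and ergodic theory. We then put both
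models into a common form, prove two bounds on the partition function, and
deduce the spectral type. The domino and the lozenge theorem follow by
inserting the data of each model.

\subsection*{Recollections from diffraction and ergodic theory}

Let $\omega$ be a translation bounded measure on $\RR^2$, let $\omega_R$ be
its restriction to the disc of radius $R$ around $0$, and let
$\tilde\omega_R$ be the reflected complex conjugate of $\omega_R$. The
{\em autocorrelation} is the vague limit
$\gamma_\omega=\lim_{R\to\infty}(\pi R^2)^{-1}\,\omega_R*\tilde\omega_R$, if it
exists. Its Fourier transform $\hat\gamma_\omega$, taken with the kernel
$e^{-2\pi i k\cdot x}$, is the {\em diffraction measure} \cite{Hof}.

Let a lattice $\Gamma\subset\RR^2$, with dual $\Gamma^*$, act on a probability
space with invariant measure $\nu$, and let $U_a$, $a\in\Gamma$, be the
resulting unitary operators on $L^2(\nu)$. If $\nu$ is ergodic and $\phi$ is
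bounded, the averages of $U_a\phi$ over growing discs converge almost surely
to $\EE\phi$ \cite[Ch.~6]{Krengel}. By the spectral theorem, there is a
projection valued measure $\Pi$ on $\RR^2/\Gamma^*$ with
$U_a=\int e^{2\pi i k\cdot a}\,d\Pi(k)$. Put
\[
  \Hac \;=\; \{\phi\in L^2(\nu) \mid \Pi(C)\phi=0
              \mbox{ for all Lebesgue null sets } C\}\,.
\]
This is a closed invariant subspace. For $\phi,\psi\in\Hac$, the numbers
$\EE(U_a\phi\cdot\bar\psi)$ are the Fourier coefficients of an absolutely
continuous measure, hence of a function in $L^1(\RR^2/\Gamma^*)$.

\begin{lemma}\label{orth}
If the translates of $\phi\in L^2(\nu)$ under a subgroup
$\Gamma'\subset\Gamma$ of finite index are pairwise orthogonal, then
$\phi\in\Hac$.
\end{lemma}
{\sc Proof}: Let $\sigma(C)=\|\Pi(C)\phi\|^2$, and add up the translates of
$\sigma$ under the finite group $(\Gamma')^*/\Gamma^*$. The Fourier
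coefficients of the sum vanish off $\Gamma'$ by construction, and on
$\Gamma'\setminus\{0\}$ by assumption. The sum is thus a multiple of Lebesgue
measure, and it dominates $\sigma$. \qed\smallskip

We write $H$ for Shannon entropy and use two standard facts about it. First,
a probability vector $(\pi_i)$ and positive weights $(v_i)$ satisfy Jensen's
inequality in the form
\begin{equation}\label{jensen}
   H(\pi)+\sum_i \pi_i\log v_i \;\le\; \log\sum_i v_i\,.
\end{equation}
Second, for a stationary field $(X_y)_{y\in\ZZ^2}$ with finitely many values,
and with $\prec$ the lexicographic order, one has \cite[Ch.~15]{Georgii}
\begin{equation}\label{past}
   \lim_{n\to\infty} n^{-2}\,H\bigl(X_y : y\in\{0,\dots,n-1\}^2\bigr)
   \;=\; H\bigl(X_0 \mid X_y,\ y\prec 0\bigr)\,.
\end{equation}

\subsection*{Two-dimensional random tilings}

\subsubsection*{Preliminaries}

A tile is a union of two adjacent cells of the square or the triangular grid.
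The vertices of the grid form a lattice $\Gamma$. We colour the cells
alternately, and let $L=\ZZ e_1+\ZZ e_2\subset\Gamma$ be the lattice of colour
preserving translations. The black and white cells are $b+x$ and $w+x$ with
$x\in L$. The neighbours of $b+x$ are the cells $w+x+s$, where $s$ runs
through a set $S$ of {\em steps}. Each step carries a sign $\kappa_s$.

\begin{itemize}
\item {\em Dominoes.} Here $\Gamma=\ZZ^2$, $e_1=(1,1)$, $e_2=(1,-1)$,
  $b=[0,1]^2$ and $w=b-(1,0)$. The steps $0$ and $e_1+e_2$ give horizontal
  tiles (type 1), and the steps $e_1$ and $e_2$ give vertical tiles (type 2).
  We put $\kappa_{e_1+e_2}=-1$ and $\kappa_s=1$ otherwise.
\item {\em Lozenges.} Here $\Gamma=L$, $e_1=(1,0)$ and
  $e_2=\frac12(1,\sqrt3\,)$. The triangle $w$ has vertices $0,e_1,e_2$, and
  $b$ has vertices $e_1,e_2,e_1+e_2$. The steps $e_1$, $e_2$ and $0$ give the
  types 1, 2 and 3. All $\kappa_s$ are $1$.
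\end{itemize}

A tiling is thus a map $\tau:L\to S$ for which $x\mapsto x+\tau_x$ is a
bijection of $L$. It is also a perfect matching of the planar adjacency graph
of the cells. The faces of this graph have $2d$ edges, with $d=2$ for dominoes
and $d=3$ for lozenges. In both cases, the product of the signs around a face
is $(-1)^{d-1}$, since a square face contains each step once. We write
$\eta_{x,s}$ for the indicator of the event $\tau_x=s$.

Tiles of type $j$ have an activity $z_j>0$, and $z(s)$ is the activity that
belongs to the step $s$. A common factor is irrelevant, so we assume
$\sum_{s\in S}z(s)=1$. Let
\[
   \Lambda \;=\; \Lambda_n \;=\; \{x_1e_1+x_2e_2 \mid 0\le x_1,x_2<n\}\,,
\]
and call the restriction of a tiling to $\Lambda$ a {\em patch}. For
$u:\Lambda\times S\to(-1,1)$, consider the partition function with free
boundary and perturbed activities,
\begin{equation}\label{Z}
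   Z_n(u) \;=\; \sum_{{\rm patches}\ \tau}\ \prod_{x\in\Lambda}
                z(\tau_x)\bigl(1+u(x,\tau_x)\bigr)\,.
\end{equation}
The {\em pressure} is $p=\lim_n n^{-2}\log Z_n(0)$.

A $\Gamma$-invariant probability measure $\nu$ on tilings has an entropy per
tile, $h(\nu)=\lim_n n^{-2}H(\tau|_\Lambda)$, and tile densities $\rho_j$ with
$\sum_j\rho_j=1$. Here, $\rho_j$ is the probability that a given cell is
covered by a tile of type $j$. The variational principle says that
\begin{equation}\label{vp}
   p \;=\; \max_\nu\Bigl(h(\nu)+\sum_j\rho_j\log z_j\Bigr)\,.
\end{equation}
The maximizers are the {\em equilibrium states}, and almost all ergodic
components of an equilibrium state are equilibrium states
\cite[Ch.~4]{Keller}. (The principle is usually stated for the shift action of
$L$. Averaging a measure over $\Gamma/L$ changes neither term.) The ensemble
of \cite{BH} is an ergodic equilibrium state. We treat all equilibrium states,
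and so need not know that there is only one.

Finally, define
\begin{equation}\label{P}
   P(k) \;=\; \sum_{s\in S}\kappa_s\,z(s)\,e^{2\pi i k\cdot s}\,,
   \qquad k\in\RR^2/L^*\,.
\end{equation}
Until we reach the two examples, where it will be checked, we assume that
\begin{equation}\label{int}
   1/P \;\in\; L^1(\RR^2/L^*)\,.
\end{equation}
With integrals taken over normalized Lebesgue measure, the quantities
\[
   m \;=\; \int\log|P| \qquad\mbox{and}\qquad
   \Delta(t) \;=\; \int\log\bigl(1+t^2/|P|^2\bigr)
\]
are then finite. Since $\log(1+y^2)\le y$ for $y\ge0$, dominated convergence
gives
\begin{equation}\label{small}
   \Delta(t)/t \;\longrightarrow\; 0 \qquad\mbox{as } t\searrow 0\,.
\end{equation}

\subsubsection*{Two bounds on the partition function}

\begin{lemma}\label{lower}
One has $p\ge m$.
\end{lemma}
{\sc Proof}: Let $n\ge2$ and $\theta\in\RR^2$. Consider the matrix indexed by
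$L/nL$ whose non-zero entries are $\kappa_s z(s)e^{2\pi i\theta\cdot s}$, at
the positions $(x,x+s)$. Its eigenvalues are the $n^2$ numbers $P(\theta+k)$
with $k\in\frac1n L^*/L^*$. Each non-zero term of its determinant comes from
an $nL$-periodic tiling, and its modulus is the weight of the patch that
determines this tiling. Hence $\log Z_n(0)\ge\sum_k\log|P(\theta+k)|$.
Integration over $\theta$ gives $\log Z_n(0)\ge n^2m$. \qed\smallskip

For the upper bound, fix $0<t\le\frac12$ and $f:\Lambda\times S\to[-1,1]$. We
use real matrices indexed by the slightly larger torus $L/(n+1)L$. It has
$N=(n+1)^2$ points, which we identify with $\Lambda_{n+1}\supset\Lambda+S$. Put
\[
   K_{x,x+s}=\kappa_s z(s)\ \ \mbox{(all $x$)}, \qquad
   V_{x,x+s}=\kappa_s z(s)f(x,s)\ \ (x\in\Lambda),
\]
with all other entries zero, and let $M=K+tV$. The submatrix of $M$ with rows
in $A$ and columns in $W$ is denoted by $M_{A,W}$. The {\em image} of a patch
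$\tau$ is the set $\{x+\tau_x\mid x\in\Lambda\}$.

\begin{lemma}\label{sign}
If $W$ is the image of some patch, the patches with image $W$ contribute
$|\det M_{\Lambda,W}|$ to $Z_n(tf)$.
\end{lemma}
{\sc Proof}: Fix a tiling $\tau$ whose patch has image $W$. The non-zero terms
of the determinant belong to the bijections $x\mapsto x+\tau'_x$ from
$\Lambda$ to $W$ with steps in $S$. Each such $\tau'$ becomes a tiling when
continued by $\tau$ outside $\Lambda$. So the moduli of the terms are exactly
the weights of the patches with image $W$, and it remains to compare signs.

The edges on which $\tau$ and $\tau'$ differ form disjoint cycles. A cycle of
length $2\ell$ changes the sign of the permutation by $(-1)^{\ell-1}$. Suppose
that it encloses $F$ faces, $J$ edges and $I$ vertices. Then $I$ is even,
because $\tau$ matches these vertices with each other. From $2dF=2\ell+2J$ and
Euler's formula $I-J+F=1$, we get $(d-1)F=\ell+I-1$. The product of the
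$\kappa_s$ along the cycle equals their product around all enclosed faces,
which is $(-1)^{(d-1)F}=(-1)^{\ell-1}$. The two signs cancel. \qed\smallskip

\begin{lemma}\label{upper}
For $0<t\le\frac12$, there are real numbers $r_s=r_s(n,t)$ such that, for all
$f:\Lambda\times S\to[-1,1]$,
\[
   \log Z_n(tf) \;\le\; n^2\bigl(m+\Delta(t)\bigr)
       + t\sum_{x\in\Lambda,\,s\in S} r_s\,f(x,s) + o(n^2)\,.
\]
The error term refers to $n\to\infty$ at fixed $t$, and is independent of $f$.
\end{lemma}
{\sc Proof}: Expansion in principal minors and the Cauchy--Binet formula give
\[
   \det(t^2+MM^*) \;=\; \sum_{|A|=|W|} t^{2(N-|A|)}\,|\det M_{A,W}|^2\,.
\]
An image omits $N-n^2=2n+1$ points of the torus, so there are at most
$N^{2n+1}$ images. By Lemma~\ref{sign},
\begin{equation}\label{Zdet}
   Z_n(tf) \;\le\; (N/t)^{2n+1}\,\det(t^2+MM^*)^{1/2}\,,
\end{equation}
and the logarithm of the first factor is $o(n^2)$.

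For positive definite matrices $B$ and $B'$, we have
$\log\det B'\le\log\det B+\tr B^{-1}(B'-B)$. This is the inequality
$\log y\le y-1$, summed over the eigenvalues of $B^{-1}B'$. With
$B=t^2+KK^*$ and $B'=t^2+MM^*$, it reads
\begin{equation}\label{tangent}
   \log\det(t^2+MM^*) \;\le\; \log\det B + 2t\,\tr(K^*B^{-1}V)
        + t^2\,\tr(B^{-1}VV^*)\,.
\end{equation}

The matrix $K^*B^{-1}$ commutes with the translations of the torus. Therefore,
\[
   \tr(K^*B^{-1}V) \;=\; \sum_{x\in\Lambda,\,s\in S} r_s\,f(x,s)
   \qquad\mbox{with}\quad r_s=\kappa_s z(s)\,(K^*B^{-1})_{s,0}\,.
\]
Next, the operator norm of $V$ is at most $\sum_s z(s)=1$, so that
$\tr(B^{-1}VV^*)\le\tr B^{-1}$. The eigenvalues of $B$ are $t^2+|P(k)|^2$ with
$k\in\frac1{n+1}L^*/L^*$. As $t>0$ is fixed, we only meet Riemann sums of
continuous functions, and obtain
\[
   \frac{\log\det B}{n^2}\;\longrightarrow\; 2m+\Delta(t)\,, \qquad
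   \frac{t^2\,\tr B^{-1}}{n^2}\;\longrightarrow\;
   \int\frac{t^2}{t^2+|P|^2}\;\le\;\Delta(t)\,.
\]
The last step uses $y/(1+y)\le\log(1+y)$. Now insert (\ref{tangent}) into
(\ref{Zdet}). \qed

\subsubsection*{From entropy to diffraction}

\begin{prop}\label{main}
Assume {\rm (\ref{int})}. In every equilibrium state, the centred variables
$\eta_{x,s}-\EE\eta_{x,s}$ lie in $\Hac$. Moreover, all equilibrium states
have the same tile densities.
\end{prop}
{\sc Proof}: Partition $L$ into the blocks $\Lambda+ny$, $y\in L$, and order
them lexicographically by the coordinates of $y$. Let $\mathcal P$ be the
$\sigma$-algebra generated by $\tau$ on the blocks that precede $\Lambda$, and
put
\[
   Y_{x,s} \;=\; \EE(\eta_{x,s}\mid\mathcal P)\,, \qquad x\in\Lambda\,.
\]
Applying (\ref{past}) to the field of blocks gives
$H(\tau|_\Lambda\mid\mathcal P)=n^2h(\nu)$.

Fix $0<t\le\frac12$ and a realization of the past. Let $\pi$ be the
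conditional law of the patch, and choose $f(x,s)={\rm sgn}(Y_{x,s}-r_s)$. We
apply (\ref{jensen}) to $\pi$ and the weights of $Z_n(tf)$. Since
$\log(1+tf)\ge tf-t^2$ and $\sum_sY_{x,s}=1$, this gives
\[
   H(\pi)+\sum_{x,s}Y_{x,s}\log z(s)+t\sum_{x,s}Y_{x,s}f(x,s)-t^2n^2
   \;\le\; \log Z_n(tf)\,.
\]
Bound the right hand side by Lemma~\ref{upper}, which holds uniformly in $f$,
and average over the past. The first two terms on the left have total mean
$n^2p$, because $\nu$ is an equilibrium state, and $p\ge m$ by
Lemma~\ref{lower}. What remains is
\begin{equation}\label{key}
   \frac1{n^2}\sum_{x\in\Lambda,\,s\in S}\EE\,|Y_{x,s}-r_s|
   \;\le\; t+\frac{\Delta(t)}{t}+o(1)\,.
\end{equation}
By (\ref{small}), the right hand side tends to $0$ if we let first
$n\to\infty$ and then $t\to0$. The left hand side is at least
$\sum_s|\EE\eta_{0,s}-r_s|$, and the $r_s$ do not depend on $\nu$. This proves
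the claim about the densities.

The variable $\eta_{x,s}-Y_{x,s}$ depends only on $\Lambda$ and the preceding
blocks, and it is orthogonal to all $\mathcal P$-measurable functions. Its
translates under $nL$ are thus pairwise orthogonal, so it lies in $\Hac$ by
Lemma~\ref{orth}. Since $\Hac$ is invariant, we get, for each $x\in\Lambda$,
\[
   {\rm dist}\bigl(\eta_{0,s}-\EE\eta_{0,s},\Hac\bigr)^2
   \;=\; {\rm dist}\bigl(\eta_{x,s}-\EE\eta_{x,s},\Hac\bigr)^2
   \;\le\; \Var Y_{x,s} \;\le\; \EE\,|Y_{x,s}-r_s|\,.
\]
For the last inequality, note that $0\le Y_{x,s}\le1$. If $r$ is the point of
$[0,1]$ closest to $r_s$, then
$\Var Y_{x,s}\le\EE(Y_{x,s}-r)^2\le\EE|Y_{x,s}-r_s|$. Averaging over $x$ and
using (\ref{key}), we see that the distance is zero. As $\Hac$ is closed, the
proof is complete. \qed\smallskip

Now place a scatterer of complex strength $g_j$ at the centre of every tile of
type $j$. The possible centres of such tiles form a coset $c_j+\Gamma$. Let
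$\xi_j$ indicate a tile of type $j$ with centre $c_j$, so that $U_a\xi_j$
indicates one with centre $c_j+a$. Each $\xi_j$ is one of the $\eta_{x,s}$,
and its mean is $q_j=\rho_j/[\Gamma:L]$. The Dirac comb of the tiling is
\[
   \omega \;=\; \sum_j g_j\sum_{a\in\Gamma}(U_a\xi_j)\,\delta_{c_j+a}\,.
\]

\begin{prop}\label{diff}
Assume {\rm (\ref{int})}, and let $D$ be the density of\/ $\Gamma$. In every
equilibrium state, $\hat\gamma_\omega$ exists almost surely and is the sum of
\begin{equation}\label{bragg}
   (\hat\gamma_\omega)_{pp} \;=\; D^2\sum_{k\in\Gamma^*}
      \Bigl|\sum_j g_jq_j\,e^{-2\pi i k\cdot c_j}\Bigr|^2\,\delta_k
\end{equation}
and an absolutely continuous measure. It is invariant under translation by any
$k\in\Gamma^*$ such that all $k\cdot(c_i-c_j)$ are integers. If the state is
ergodic, $\hat\gamma_\omega$ is almost surely equal to one non-random measure.
\end{prop}
{\sc Proof}: The ergodic components are equilibrium states with the same
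$q_j$, so we may assume that $\nu$ is ergodic. All differences of centres lie
in the locally finite set $\bigcup_{i,j}(c_i-c_j+\Gamma)$. For a given
difference, only $O(R)$ pairs of centres straddle the boundary of the disc of
radius $R$. The ergodic theorem, applied to the countably many functions
$U_a\xi_i\cdot\xi_j$, thus shows that almost surely
\[
   \gamma_\omega \;=\; D\sum_{i,j}g_i\bar g_j\sum_{a\in\Gamma}
        \EE(U_a\xi_i\cdot\xi_j)\;\delta_{a+c_i-c_j}\,.
\]
By Proposition~\ref{main}, the numbers $\EE(U_a\xi_i\cdot\xi_j)-q_iq_j$ are
the Fourier coefficients of a function $G_{ij}\in L^1(\RR^2/\Gamma^*)$. The
Fourier transform of their contribution to $\gamma_\omega$ is the locally
integrable function
\[
   D\sum_{i,j}g_i\bar g_j\,e^{-2\pi i k\cdot(c_i-c_j)}\,G_{ij}(k)\,.
\]
The constants $q_iq_j$ contribute (\ref{bragg}), by Poisson's summation
formula. Both expressions have the stated periods. \qed

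\subsubsection*{Domino tiling}

From now on, all strengths are $g_j=1$, as in \cite[Thms.\ 4 and 5]{BH}.
The same substitutions in (\ref{bragg}) cover arbitrary strengths.

\begin{theorem}\label{domino}
Let $z_1,z_2>0$. In every equilibrium state of the domino tiling, the
diffraction measure exists almost surely, and
$\hat\gamma_\omega=(\hat\gamma_\omega)_{pp}+(\hat\gamma_\omega)_{ac}$ with
\[
   (\hat\gamma_\omega)_{pp} \;=\; \frac14\sum_{(k_1,k_2)\in\ZZ^2}
      \bigl(\rho_1+(-1)^{k_1+k_2}\rho_2\bigr)^2\,\delta_{(k_1,k_2)}\,.
\]
The singular continuous part vanishes. The measure $\hat\gamma_\omega$ is
periodic under $\{(k_1,k_2)\in\ZZ^2\mid k_1+k_2 \mbox{ even}\}$, and it is
non-random if the state is ergodic.
\end{theorem}
{\sc Proof}: In Cartesian coordinates, (\ref{P}) gives
\[
   |P(k)|^2 \;=\; 4z_1^2\sin^2(2\pi k_1)+4z_2^2\cos^2(2\pi k_2)
   \;\ge\; 8z_1z_2\,|\sin(2\pi k_1)\cos(2\pi k_2)|\,.
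\]
Since $|\sin|^{-1/2}$ and $|\cos|^{-1/2}$ are locally integrable, (\ref{int})
holds. Apply Proposition~\ref{diff} with $D=1$, $q_j=\rho_j/2$,
$c_1=(0,\frac12)$ and $c_2=(\frac12,0)$. \qed

\subsubsection*{Lozenge tiling}

As in \cite{BH}, we take activities that satisfy the strict triangle
inequalities. Points of $\Gamma^*$ are written as integer pairs $(k_1,k_2)$ in
the basis $(1,-1/\sqrt3\,)$, $(0,2/\sqrt3\,)$, which is dual to $e_1,e_2$.

\begin{theorem}\label{lozenge}
Let each of $z_1,z_2,z_3$ be smaller than the sum of the other two. In every
equilibrium state of the lozenge tiling, the diffraction measure exists almost
surely, and
$\hat\gamma_\omega=(\hat\gamma_\omega)_{pp}+(\hat\gamma_\omega)_{ac}$ with
\[
   (\hat\gamma_\omega)_{pp} \;=\; \frac43\sum_{(k_1,k_2)\in\Gamma^*}
      \bigl((-1)^{k_1}\rho_1+(-1)^{k_2}\rho_2+\rho_3\bigr)^2\,
      \delta_{(k_1,k_2)}\,.
\]
The singular continuous part vanishes. The measure $\hat\gamma_\omega$ is
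periodic under $2\Gamma^*$, and it is non-random if the state is ergodic.
\end{theorem}
{\sc Proof}: With $\varphi_j=2\pi k\cdot e_j$, we have
$P=z_1e^{i\varphi_1}+z_2e^{i\varphi_2}+z_3$. At a zero of $P$, the three terms
are the sides of a non-degenerate triangle. The partial derivatives
$iz_1e^{i\varphi_1}$ and $iz_2e^{i\varphi_2}$ are then linearly independent
over $\RR$. So the zeros are isolated, and near each of them $|P|$ is at least
a positive multiple of the distance to it. In two dimensions, this gives
(\ref{int}). Apply Proposition~\ref{diff} with $D=2/\sqrt3$, $q_j=\rho_j$,
$c_1-c_3=e_1/2$ and $c_2-c_3=e_2/2$. \qed\smallskip

{\sc Remark}: If all $\rho_j$ are positive, the lattices of periods in the two
theorems are exactly the positions of the strongest Bragg peaks. There are
thus no further periods.

\subsection*{Outlook}

Condition (\ref{int}) cannot simply be omitted. For lozenges with $z_1=z_2$
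and $z_3=0$, it fails. The tilings then consist of parallel strips, each made
of one tile type, and every invariant measure on them is an equilibrium state.
Choosing the strips independently concentrates the diffuse intensity on lines,
where it is singular continuous.

The argument determines the spectral type and the Bragg peaks, but gives
neither the shape of the diffuse background nor the decay rate of
correlations. For these, the exact solution is still needed. On the other
hand, Proposition~\ref{main} uses nothing about the model beyond the bounds of
Lemmas~\ref{lower} and \ref{upper} together with (\ref{small}). It would be
interesting to find such bounds for tilings that are not counted by
determinants.

\end{document}
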